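\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{times,amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\RU}{R_{\mathrm{U}}}

\title{Unordered Multilevel Diversity Coding and Erasure Multiple Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A uniform source is encoded into $K$ descriptions of equal rate. For $j=1,\dots,L$, any $k_j$ descriptions must recover a fraction $1-D_j$ of the source symbols. The recovered positions may depend on which descriptions are available, so each symbol can have its own asymmetric access structure. We determine the minimum rate in closed form, over all linear and nonlinear codes, for every $K$, any number of levels and all distortions, provided that $k_{j+1}\ge\min\{4k_j,K\}$. It is attained by nested repetition followed by binning, an instance of the scheme of Puri, Pradhan and Ramchandran. If the levels only double, the same formula is exact at its breakpoints, and for all distortions as $K\to\infty$. The converse is based on a sharp remainder term for Han's inequality. As a consequence, for the same levels we characterize symmetric multiple description coding of a uniform source under erasure or Hamming distortion, to within a constant that does not depend on the alphabet or the distortions.
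\end{abstract}

\section{Introduction}

In symmetric multilevel diversity (MLD) coding \cite{RYH,YZ}, also known as priority encoding \cite{PET}, the data are sorted by importance and encoded into $K$ descriptions. A decoder recovers a prefix of the data whose length is set by the number of descriptions it holds. Coding the importance levels separately is optimal for this problem. Mohajer, Tian and Diggavi \cite{MTD} let the prefix depend on the identity of the descriptions. They solved this asymmetric problem for $K=3$, found that the levels must then be coded jointly, and deduced an approximation of the Gaussian three-description region. The symmetric Gaussian problem was approximated in the same manner in \cite{TMD}.

Behind these works lies the multiple description (MD) problem, in which decoders need not agree on what they learn. Two small sets of descriptions can reveal different parts of the source, and a decoder holding both sets then gains at no cost in rate. Prefix decoding gives up this gain. The layered binning scheme of Puri, Pradhan and Ramchandran \cite{PPR1,PPR2} exploits it, and a basic question is how large the gain can be. Exact answers are known mainly for special families of decoders, such as individual and central decoders \cite{Oz,Chen}, two levels of which the second is the complete set \cite{WV}, and trees \cite{XCW}. For the Gaussian source the layered scheme can be improved \cite{TC}.

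In this work we answer the question in a lossless model that retains the gain. In \emph{unordered multilevel diversity} (U-MLD) coding, a decoder with $k_j$ descriptions must recover a fraction $1-D_j$ of the source symbols, and the designer chooses a set of positions for each decoder. Equivalently, this is the symmetric MD problem under erasure distortion, with erasure patterns that do not depend on the source realization. Every linear code is of this type. We give the exact minimum rate for arbitrary $K$, arbitrarily many levels and all distortions, when consecutive levels differ by a factor of at least four. A factor of two suffices at the breakpoints of the formula, and for all distortions in the limit of many descriptions. The layered scheme is optimal in all these cases.

The closest earlier work is that of Ahmed and Wagner \cite{AW} on binary erasure multiple descriptions. They assume no excess rate at one level, combine uncoded transmission with binning, and prove optimality results mainly for decoders below that level. Song, Shao and Chen \cite{SSC} give a lower bound for symmetric constraints by extending Ozarow's method, and evaluate it for erasure distortion. Related bounds for transmission over erasure channels appear in \cite{San,KOP,RP}. To our knowledge, none of these determines the whole trade-off among several levels of overlapping decoders.

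Our main contribution is the converse. Let $H_k$ be the average joint entropy of $k$ descriptions. The classical MLD converse conditions on the decoded data and applies Han's inequality $H_k/k\ge H_\ell/\ell$ for $k<\ell$ \cite{Han}. In U-MLD there is no common decoded data on which to condition. We show instead that, for suitably spaced levels, the deficit $H_k/k-H_\ell/\ell$ is at least that of a repetition code that recovers the same fraction from $k$ descriptions. We first bound the entropy of a union of independently chosen $k$-sets. We then transfer this bound to sets of a fixed size, by showing that the entropy increments of any code cross those of a suitable combination of repetition codes only once. Finally, following the approach of \cite{MTD}, we pass from the exact lossless result to an approximate lossy one. Our results do not cover general levels closer than a factor of two, nor the Gaussian source.

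The rest of the paper is arranged as follows. Section II defines the problems and Section III states the results. Section IV treats U-MLD coding, Section V treats the lossy problem, and Section VI concludes. Two technical proofs are deferred to the appendices.

\section{Notations and Problem Formulation}

We write $[K]=\{1,\dots,K\}$. The source $X^n=(X_1,\dots,X_n)$ is uniform on $\X^n$, where $\X$ is finite and $|\X|\ge2$. The descriptions $\Gamma_1,\dots,\Gamma_K$ are functions of $X^n$, each taking at most $M$ values. Subvectors are denoted by $X_Z$ and $\Gamma_S$. We fix levels $1\le k_1<\dots<k_L\le K$ and a vector $\D=(D_1,\dots,D_L)\in[0,1]^L$. There is one decoder for each $S\subseteq[K]$ whose size is a level. Logarithms have base two.

\subsection{Unordered Multilevel Diversity Coding}

A U-MLD code assigns to each decoder $S$ a set $Z(S)\subseteq[n]$ and an estimate of $X_{Z(S)}$ computed from $\Gamma_S$. A rate $R$ is \emph{admissible} if, for every $\e>0$ and all large $n$, there is a code with
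\[
\frac{\log M}{n\log|\X|}\le R+\e,\qquad
\frac{|Z(S)|}{n}\ge1-D_j-\e\quad\text{whenever }|S|=k_j,
\]
in which each decoder errs with probability at most $\e$. The least admissible rate is denoted by $\RU(\D)$.

If every $Z(S)$ is required to be a prefix of $[n]$, we obtain symmetric MLD coding. For $1=D_0\ge D_1\ge\dots\ge D_L$, its minimum rate is $\sum_j(D_{j-1}-D_j)/k_j$ \cite{RYH,PET}.

\subsection{Erasure and Hamming Multiple Description Coding}

In the lossy problem each decoder outputs a sequence of length $n$. Under erasure distortion it may erase any positions, depending on what it receives, but it may not output a wrong symbol. Under Hamming distortion its output is arbitrary. In both cases the distortion is the expected fraction of positions that are not reproduced correctly, and it must be at most $D_j+\e$ when $|S|=k_j$. We denote by $R_{\mathrm{MD}}(\D)$ the least admissible value of $\frac1n\log M$, in bits per source symbol.

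\section{The Main Results}

\subsection{The Minimum Rate of Unordered Multilevel Diversity Coding}

For integers $0\le w\le K$, let
\[
p_k(w)=\binom{K-w}{k}\Big/\binom Kk .
\]
This is the probability that a random $k$-set misses a symbol that is repeated in $w$ descriptions. Extend $p_k$ to $[0,K]$ by linear interpolation. Put $w_0=0$ and define
\begin{align}
w_j&=\min\{w\ge w_{j-1}:\ p_{k_j}(w)\le D_j\},\label{eq:w}\\
R^*(\D)&=\sum_{j=1}^L\frac{p_{k_j}(w_{j-1})-p_{k_j}(w_j)}{k_j}.\label{eq:R}
\end{align}

\begin{theorem}\label{thm:main}
Suppose that for each $j<L$, either $k_{j+1}\ge\min\{4k_j,K\}$ or $k_j=1$. Then $\RU(\D)=R^*(\D)$ for every $\D\in[0,1]^L$.
\end{theorem}

For $K=3$ the hypothesis holds for every choice of levels. As a larger example, take $K=12$, levels $(2,8)$ and $\D=(15/22,0)$. The minimum rate is $30/176$. Symmetric MLD coding needs $43/176$, and the cut-set bound $\max_j(1-D_j)/k_j$ is $28/176$.

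\begin{theorem}\label{thm:double}
Suppose that $k_{j+1}\ge\min\{2k_j,K\}$ for each $j<L$. Then
\[
R^*(\D)-\sum_{j<L}\frac{k_j}{4K^2}\ \le\ \RU(\D)\ \le\ R^*(\D).
\]
Moreover, $\RU(\D)=R^*(\D)$ if $w_1,\dots,w_{L-1}$ are integers.
\end{theorem}

Two limits are of practical interest. In the first, receivers collect fixed numbers of packets from an unlimited supply, as with a fountain code.

\begin{corollary}\label{cor:fountain}
Fix levels with $k_{j+1}\ge2k_j$. Let $\rho_0=1$ and $\rho_j=\min_{i\le j}D_i^{1/k_i}$. Then
\[
\lim_{K\to\infty}\RU(\D)=\sum_{j=1}^L\frac{\rho_{j-1}^{\,k_j}-\rho_j^{\,k_j}}{k_j}.
\]
\end{corollary}

This follows from Theorem~\ref{thm:double}, since $p_k(w)-(1-w/K)^k\to0$ uniformly in $w$, and hence $1-w_j/K\to\rho_j$. In the second limit, receiver $j$ loses a fixed fraction $e_j$ of a long block of packets. The proof is in Appendix B.

\begin{corollary}\label{cor:broadcast}
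Let $e_1,\dots,e_L\in(0,1)$ satisfy $e_{j+1}<e_j^4$, let $k_j=\lceil(1-e_j)K\rceil$, and let all $D_j$ be positive. Let $\bar p_j$ be the linear interpolation of $w\mapsto e_j^w$ from the nonnegative integers, and define $\bar w_j$ by \eqref{eq:w} with $\bar p_j$ in place of $p_{k_j}$. Then the minimum sum rate satisfies
\[
\lim_{K\to\infty}K\RU(\D)=\sum_{j=1}^L\frac{\bar p_j(\bar w_{j-1})-\bar p_j(\bar w_j)}{1-e_j}.
\]
\end{corollary}

\subsection{Approximate Characterization of Erasure and Hamming Multiple Descriptions}

\begin{theorem}\label{thm:md}
Under the hypothesis of Theorem~\ref{thm:main}, for either distortion measure, every alphabet and every $\D$,
\[
R^*(\D)\log|\X|-C\ \le\ R_{\mathrm{MD}}(\D)\ \le\ R^*(\D)\log|\X|,
\]
where $C=\big(\sum_j\binom K{k_j}\big)\big(\sum_j1/k_j\big)$.
\end{theorem}

Thus $R^*$ is the exact leading coefficient of the MD rate-distortion function when the source symbols are long.

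\section{Unordered Multilevel Diversity Coding}

We first prove an entropy inequality between two levels, then the converse, and finally achievability. In this section all entropies are divided by $n\log|\X|$.

\subsection{An Entropy Inequality}

In this subsection $X^n$ may have \emph{any} distribution on $\X^n$. Fix $1\le k<K$ and put $N=K-k$. Suppose that each $k$-set $S$ is given a set $Z(S)\subseteq[n]$ such that $X_{Z(S)}$ is a function of $\Gamma_S$. Let $H_s$ be the average of $H(\Gamma_B)$ over all $s$-sets $B$. With $S$ a uniformly random $k$-set, define
\[
u=1-\frac{\E|Z(S)|}{n},\qquad q=\E H(\Gamma_S\mid X_{Z(S)}),
\]
and
\[
P_x=H_{k+x}-H_{k+x-1}-\frac qk,\qquad 1\le x\le N.
\]
Expectations over index sets are always taken outside the entropy. Note that
\begin{equation}\label{eq:Hq}
H_k-q=\E H(X_{Z(S)})\le1-u.
\end{equation}
The conditional form of Han's inequality \cite{Han} states that, for a uniformly random $s$-subset $B$ of a fixed set $S$ and any random variable $W$,
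\begin{equation}\label{eq:han}
\E H(\Gamma_S\mid\Gamma_B,W)\le\frac{|S|-s}{|S|}\,H(\Gamma_S\mid W).
\end{equation}

Our aim is an upper bound on $P_1+\dots+P_{\ell-k}$. We begin with a different weighted sum. Let $S_1,\dots,S_r$ be independent uniform $k$-sets, and put
\[
U_j=S_1\cup\dots\cup S_j,\qquad Y=|U_r|-k,\qquad\lambda_x=\Pr(Y\ge x).
\]
Let $u_i(j)$ be the probability that $U_j$ contains no $k$-set $S$ with $i\in Z(S)$. Write $u_i=u_i(1)$, so that $u=\frac1n\sum_iu_i$, and let
\[
\alpha_i=u_i-(1-u_i)\sum_{j=1}^{r-1}u_i(j).
\]

\begin{lemma}\label{lm:union}
If $\Lambda$ is an affine function with $\alpha_i\ge\Lambda(u_i)$ for all $i$, then
$\sum_{x=1}^N\lambda_xP_x\le u-\Lambda(u)$.
\end{lemma}

\begin{IEEEproof}
For $1\le j<r$ we have
\[
H(\Gamma_{S_{j+1}}\mid\Gamma_{U_j})\le H(X_{Z(S_{j+1})}\mid\Gamma_{U_j})
+H(\Gamma_{S_{j+1}}\mid\Gamma_{S_{j+1}\cap U_j},X_{Z(S_{j+1})}).
\]
Position $i$ contributes at most $1/n$ to the first term. It contributes nothing unless $i\in Z(S_{j+1})$ and no $k$-subset of $U_j$ recovers it. By independence, the mean of this term is at most $\frac1n\sum_i(1-u_i)u_i(j)$.

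The size of $S_{j+1}\cap U_j$ is independent of $S_{j+1}$, and given both, the intersection is a uniform subset of $S_{j+1}$ of that size. By \eqref{eq:han}, the mean of the second term is at most $(q/k)\E|S_{j+1}\setminus U_j|$.

Since $U_r$ is uniform given its size, summing over $j$ yields
\[
\E H_{k+Y}-H_k-\frac qk\,\E Y\le\frac1n\sum_i(u_i-\alpha_i)\le u-\Lambda(u).
\]
The left side equals $\sum_x\lambda_xP_x$.
\end{IEEEproof}

For $r=2$ we have $\alpha_i=u_i^2$. For $r=4$ we use the following lemma, proved in Appendix A.

\begin{lemma}\label{lm:kk}
Let $r=4$, $k\ge2$ and $1\le m\le N-1$. Let $\Lambda$ be the affine function that agrees with $z\mapsto z^4$ at $p_k(m)$ and $p_k(m+1)$. Then $\alpha_i\ge\Lambda(u_i)$ for all $i$.
\end{lemma}

We next compare the increments $P_x$ with those of repetition codes. Suppose that $c$ out of $N$ objects are marked and that the objects are put in random order. The probability that the first $x$ are unmarked, and the probability that the first marked object is in place $x$, are respectively
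\[
\phi_c(x)=\frac{\binom{N-c}{x}}{\binom Nx},\qquad
f_c(x)=\phi_c(x-1)-\phi_c(x)=\frac{\binom{N-x}{c-1}}{\binom Nc}.
\]
For $c\ge1$ and $1\le x<N$,
\begin{equation}\label{eq:f}
f_c(x)-f_c(x+1)=\frac{c-1}{N-x}\,f_c(x).
\end{equation}

\begin{lemma}[Single crossing]\label{lm:cross}
For every $x_0\in[N]$ there are real numbers $\theta_1,\dots,\theta_N$, with $\theta_c\ge0$ for $c\ge2$ and $\sum_c\max\{\theta_c,0\}\le u$, such that $Q_x=\sum_c\theta_cf_c(x)$ satisfies
\[
P_x\ge Q_x\quad\text{for }x\le x_0,\qquad P_x\le Q_x\quad\text{for }x\ge x_0.
\]
\end{lemma}

\begin{IEEEproof}
Choose a uniform $(k-1)$-set $T$, and list the remaining descriptions in random order as $b,a_1,\dots,a_N$. Write $T_x=T\cup\{a_1,\dots,a_x\}$, and $Z_a=Z(T\cup\{a\})$ for $a\notin T$. Let
\[
C_i=\{a\notin T:\ i\in Z_a\}.
\]
This set depends only on $T$. Define
\[
\nu_c=\frac1n\sum_i\Pr(|C_i|=c,\ a_1\notin C_i).
\]
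Since $T\cup\{a_1\}$ is a uniform $k$-set, $\sum_{c=0}^N\nu_c=u$. Also put
\[
\beta_i(x)=\mathbf 1\{i\in Z_b\}\,H(X_i\mid\Gamma_{T_x},X_{Z_b\cap[i-1]}),\qquad
\mu_c(x)=\sum_i\E\big[\beta_i(x)\mathbf 1\{|C_i|=c\}\big].
\]
We establish three relations among these quantities.

First, $\beta_i(x)\le1/n$, and $\beta_i(x)$ vanishes unless $b\in C_i$ and $a_1,\dots,a_x\notin C_i$. Given $|C_i|=c$ and $a_1\notin C_i$, this event has probability $f_c(x)$. Hence $\mu_c(x)=0$ for $c\notin[N]$, and
\begin{equation}\label{eq:c1}
0\le\mu_c(x)\le\nu_cf_c(x),\qquad c\in[N].
\end{equation}

Second,
\[
H_{k+x}-H_{k+x-1}=\E H(\Gamma_b\mid\Gamma_{T_x})
\le\E H(X_{Z_b}\mid\Gamma_{T_x})+\E H(\Gamma_b\mid\Gamma_T,X_{Z_b}).
\]
The last term is at most $q/k$ by \eqref{eq:han}. The chain rule therefore gives
\begin{equation}\label{eq:c2}
P_x\le\sum_c\mu_c(x).
\end{equation}

Third, for $x<N$ and $a=a_{x+1}$,
\begin{align}
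P_x-P_{x+1}&=\E I(\Gamma_b;\Gamma_a\mid\Gamma_{T_x})\nonumber\\
&\stackrel{(a)}\ge\E H(X_{Z_b\cap Z_a}\mid\Gamma_{T_x})\nonumber\\
&\stackrel{(b)}\ge\sum_i\E\big[\beta_i(x)\mathbf 1\{a\in C_i\}\big]
\stackrel{(c)}=\sum_c\frac{c-1}{N-x}\,\mu_c(x).\label{eq:c3}
\end{align}
Here $(a)$ holds because, given $\Gamma_{T_x}$, each of $\Gamma_a$ and $\Gamma_b$ determines $X_{Z_b\cap Z_a}$. Step $(b)$ uses the chain rule and additional conditioning, as in the usual proof of Shearer's lemma \cite{CGFS}. For $(c)$, note that $\beta_i(x)$ does not depend on $a$, and that when it is nonzero, exactly $|C_i|-1$ of the $N-x$ possible values of $a$ lie in $C_i$.

Let $v\ge1$ be the least integer such that $P_{x_0}\le\sum_{c=1}^v\nu_cf_c(x_0)$. It exists by \eqref{eq:c1} and \eqref{eq:c2}. We have $f_v(x_0)>0$, by minimality if $v>1$ and because $f_1=1/N$ if $v=1$. Set $\theta_c=\nu_c$ for $c<v$ and $\theta_c=0$ for $c>v$, and choose $\theta_v$ so that $Q_{x_0}=P_{x_0}$. Then $\theta_v\le\nu_v$, and $\theta_v>0$ if $v>1$. The coefficients thus have the required properties.

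By \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:f},
\begin{align*}
\sum_c(c-1)\mu_c(x)&=(v-1)\sum_c\mu_c(x)+\sum_c(c-v)\mu_c(x)\\
&\ge(v-1)P_x+\sum_{1\le c<v}(c-v)\nu_cf_c(x)\\
&=(v-1)(P_x-Q_x)+(N-x)(Q_x-Q_{x+1}).
\end{align*}
Combining this with \eqref{eq:c3}, we obtain
\begin{equation}\label{eq:rec}
P_{x+1}-Q_{x+1}\le\Big(1-\frac{v-1}{N-x}\Big)(P_x-Q_x).
\end{equation}

Since $f_v(x_0)>0$, we have $v-1\le N-x_0$. The factor in \eqref{eq:rec} is therefore positive for $x<x_0$, and backward induction from $x_0$ gives $P_x\ge Q_x$ there. For $x\ge x_0$ we use forward induction. If the factor is nonnegative, \eqref{eq:rec} carries $P_x\le Q_x$ over to $x+1$. If it is negative, then $f_c(x+1)=0$ for all $c\ge v$, and $P_{x+1}\le Q_{x+1}$ follows directly from \eqref{eq:c1} and \eqref{eq:c2}.
\end{IEEEproof}

\begin{proposition}\label{prop}
Let $\min\{2k,K\}\le\ell\le K$ and $0<w\le N+1$. There is an affine function $\Psi$ of slope at most $\ell/k$, depending only on $(K,k,\ell,w)$, such that
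\begin{equation}\label{eq:prop}
H_\ell\le\frac\ell k\,q+1-\Psi(u)
\end{equation}
and $\Psi(p_k(w))\ge p_\ell(w)-k\ell/(4K^2)$. If $\ell\ge\min\{4k,K\}$, or $k=1$, or $w$ is an integer, then one can take $\Psi(p_k(w))=p_\ell(w)$.
\end{proposition}

\begin{IEEEproof}
Let $m=\lceil w\rceil-1$, and let $\Psi_0$ be the affine function with $\Psi_0(p_k(c))=p_\ell(c)$ for $c=m,m+1$. Then $\Psi_0(p_k(w))=p_\ell(w)$. In the identity
\[
p_s(m)-p_s(m+1)=\frac sK\cdot\frac{\binom{K-1-m}{s-1}}{\binom{K-1}{s-1}},
\]
the last fraction is at most one and is nonincreasing in $s$. Hence $\Psi_0$ has slope at most $\ell/k$, and $\delta=p_k(m)-p_k(m+1)$ is at most $k/K$.

If $m=0$, then $1-\Psi_0(u)=(\ell/k)(1-u)$, and \eqref{eq:prop} holds for $\Psi_0$ by $H_\ell\le(\ell/k)H_k$ and \eqref{eq:Hq}. If $p_\ell(m)=0$, then $\Psi_0=0$, and \eqref{eq:prop} holds because $H_\ell\le1$. We may therefore assume that $1\le m\le K-\ell$. In particular, $\ell<K$ and $m\le N-1$.

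Let $\Lambda_r$ be the affine function that agrees with $z^r$ at $p_k(m)$ and $p_k(m+1)$. Choose $r$ and $\Lambda$ by the first rule that applies:
\begin{itemize}
\item if $k=1$, take $r=2$ and $\Lambda=\Lambda_2$;
\item if $\ell\ge4k$, take $r=4$ and $\Lambda=\Lambda_4$;
\item if $w=m+1$, take $r=2$ and let $\Lambda$ be the tangent to $z^2$ at $p_k(m+1)$;
\item otherwise, take $r=2$ and $\Lambda=\Lambda_2-\delta^2/4$.
\end{itemize}
The hypothesis of Lemma~\ref{lm:union} holds in each case. In the first, $u_i$ is a multiple of $1/K$, so it does not lie strictly between $p_1(m+1)$ and $p_1(m)$. The second is Lemma~\ref{lm:kk}. In the last two, $\Lambda$ is a tangent to $z^2$. In every case the slope of $\Lambda$ is at most that of $\Lambda_r$, and $Y\le t$, where $t=\ell-k$.

For $0\le c<N$, let
\[
g_c(x)=\phi_c(x)-\phi_{c+1}(x)=\binom{N-c-1}{x-1}\Big/\binom Nx,\qquad g_c(0)=0.
\]
If $1\le x\le t$ and $g_c(t)>0$, the ratio $g_c(t)/g_c(x)$ equals $\binom{N-c-x}{t-x}$ times a factor independent of $c$. Consequently
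\begin{equation}\label{eq:tp}
g_{c'}(t)\,g_c(x)\le g_c(t)\,g_{c'}(x),\qquad c\le c',\quad 0\le x\le t.
\end{equation}
Also $\phi_c(x)=p_{k+x}(c)/p_k(c)$, and $U_r$ misses a given $c$-set with probability $p_k(c)^r$. Hence
\begin{equation}\label{eq:EY}
\E\phi_c(Y)=p_k(c)^{r-1}.
\end{equation}
In particular $\E g_m(Y)>0$, and we can define
\[
\kappa=\frac{g_m(t)}{\E g_m(Y)},\qquad
V_c=\sum_{x=1}^t(1-\kappa\lambda_x)f_c(x)=1-\phi_c(t)-\kappa\big(1-\E\phi_c(Y)\big).
\]
By \eqref{eq:tp}, the difference $V_{c+1}-V_c=g_c(t)-\kappa\E g_c(Y)$ is nonnegative for $c\le m$ and nonpositive for $c\ge m$. Since $V_0=0$,
\begin{equation}\label{eq:V}
V_1\ge0,\qquad V_m=V_{m+1}=\max_cV_c.
\end{equation}
The inequality $V_1\ge0$ reads $\kappa\le t/\E Y$. As $\E Y\ge kN/K$ and $t/N\le\ell/K$, it follows that $\kappa\le\ell/k$.

The weights $1-\kappa\lambda_x$ are nondecreasing in $x$. Choose $x_0\in[t]$ so that, on $[t]$, they are nonpositive before $x_0$ and nonnegative after $x_0$. Lemma~\ref{lm:cross} and \eqref{eq:V} give
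\[
\sum_{x=1}^t(1-\kappa\lambda_x)P_x\le\sum_{x=1}^t(1-\kappa\lambda_x)Q_x=\sum_c\theta_cV_c\le uV_m.
\]
Since $\lambda_x=0$ for $x>t$, Lemma~\ref{lm:union} and \eqref{eq:Hq} now yield
\[
H_\ell-\frac\ell k\,q=H_k-q+\sum_{x=1}^tP_x\le1-u+uV_m+\kappa\big(u-\Lambda(u)\big).
\]
Define $\Psi$ by writing the right side as $1-\Psi(u)$. For $c\in\{m,m+1\}$ and $z=p_k(c)$, \eqref{eq:EY} and \eqref{eq:V} give
\[
zV_m=z-p_\ell(c)-\kappa(z-z^r).
\]
Thus $\Psi(z)=p_\ell(c)+\kappa(\Lambda(z)-z^r)$ at these two points, and therefore
\[
\Psi=\Psi_0+\kappa(\Lambda-\Lambda_r).
\]
The slope of $\Psi$ is at most that of $\Psi_0$. At $p_k(w)$ the correction term vanishes in the first three cases. In the fourth it equals $-\kappa\delta^2/4\ge-k\ell/(4K^2)$.
\end{IEEEproof}

\subsection{The Converse Proof}

We return to the uniform source. So that the argument also serves in Section V, we let the recovered sets depend on a function $\Pi$ of the source. Put $\Delta=0$ in the cases where Theorem~\ref{thm:main} or Theorem~\ref{thm:double} asserts equality, and $\Delta=\sum_{j<L}k_j/(4K^2)$ in the remaining case of Theorem~\ref{thm:double}.

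\begin{lemma}\label{lm:conv}
Let $\Pi$ be a function of $X^n$ with normalized entropy $\eta$. Suppose that for each value $\pi$ and each decoder $S$ there is a set $Z_\pi(S)$ such that $\Gamma_S$ determines $X_{Z_\pi(S)}$ on the event $\Pi=\pi$. Suppose also that $\E|Z_\Pi(S)|\ge n(1-D_j-\e)$ whenever $|S|=k_j$. Then
\[
\frac{\log M}{n\log|\X|}\ge R^*(\D)-\Delta-\eta\sum_j\frac1{k_j}-O(\e),
\]
where the implied constant does not depend on $n$ or on the code.
\end{lemma}

\begin{IEEEproof}
Discard every level with $w_j=w_{j-1}$. This leaves $R^*(\D)$ and the remaining $w_j$ unchanged, preserves the hypotheses on the levels, and does not increase $\Delta$. If no level remains there is nothing to prove. Otherwise, each remaining level has $D_j=p_{k_j}(w_j)$ and $0<w_j\le K-k_j+1$.

Take $k=k_j$ and $\ell=k_{j+1}$, and condition on $\Pi=\pi$. Put $\eta_\pi=1-H(X^n\mid\Pi=\pi)$, so that $\E\eta_\Pi=\eta$. For every $Z\subseteq[n]$,
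\[
H(X_Z\mid\Pi=\pi)\ge|Z|/n-\eta_\pi.
\]
Under the conditional distribution we thus have $q\le H_k-(1-u)+\eta_\pi$. Proposition~\ref{prop} with $w=w_j$ gives
\[
\frac{H_k}k-\frac{H_\ell}\ell\ge\frac{1-u-\eta_\pi}k-\frac{1-\Psi(u)}\ell.
\]
The right side is affine and nonincreasing in $u$, and $\Psi$ does not depend on $\pi$. Average over $\pi$, and write $\bar H_s$ for the average of $H_s$. We obtain
\begin{equation}\label{eq:deficit}
\frac{\bar H_{k_j}}{k_j}-\frac{\bar H_{k_{j+1}}}{k_{j+1}}
\ge\frac{1-p_{k_j}(w_j)}{k_j}-\frac{1-p_{k_{j+1}}(w_j)}{k_{j+1}}-\frac\eta{k_j}-\Delta_j-O(\e),
\end{equation}
where $\Delta_j$ is $0$ or $k_j/(4K^2)$ according to the case. At the last level, $\bar H_{k_L}\ge1-p_{k_L}(w_L)-\eta-\e$. Divide this by $k_L$ and add \eqref{eq:deficit} for all $j<L$. The left sides sum to $\bar H_{k_1}/k_1$, which is at most $\log M/(n\log|\X|)$. The main terms on the right sum to $R^*(\D)$.
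\end{IEEEproof}

\begin{remark}
The main term in \eqref{eq:deficit} is the Han deficit of a symmetric code that repeats each symbol in $\lfloor w_j\rfloor$ or $\lceil w_j\rceil$ descriptions, with mean $w_j$. It therefore cannot be increased.
\end{remark}

\begin{IEEEproof}[The converse proof of Theorems~\ref{thm:main} and~\ref{thm:double}]
Given a U-MLD code, let $\Pi=1$ if some decoder errs and $\Pi=0$ otherwise. Put $Z_0(S)=Z(S)$ and $Z_1(S)=\emptyset$. Then $\eta\le1/n$ and $\Pr(\Pi=1)\le2^K\e$. Apply Lemma~\ref{lm:conv} with $(2^K+1)\e$ in place of $\e$, and let $n\to\infty$ and $\e\to0$.
\end{IEEEproof}

\subsection{Achievability}

We show that $\RU(\D)\le R^*(\D)$ for arbitrary levels. The construction is a zero-error linear version of the scheme of \cite{PPR2}, with nested repetition patterns in the role of quantizers.

By rounding up and using the continuity of \eqref{eq:R} in the $w_j$, we may assume that all $w_j$ are multiples of $1/J$ for an integer $J$. Split the source into $B=J\cdot K!$ blocks of $h$ letters each. Regard each block as an element of a finite field whose order lies between $|\X|^h$ and $2|\X|^h$. Index the blocks by pairs $(\sigma,\xi)$, where $\sigma$ is an ordering of $[K]$ and $\xi\in\{0,1/J,\dots,1-1/J\}$. For such a block, put $W_j=\lfloor w_j+\xi\rfloor$. Then $0=W_0\le\dots\le W_L\le K$, and the average of $p_k(W_j)$ over $\xi$ is $p_k(w_j)$.

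Let $S$ be a $k_j$-set. The \emph{leader} of a block is the member of $S$ that comes first in $\sigma$. Call the block \emph{old} if the place of its leader is at most $W_{j-1}$, and \emph{new} if that place is in $(W_{j-1},W_j]$. By symmetry, each member of $S$ leads exactly
\[
n_j=B\,\frac{p_{k_j}(w_{j-1})-p_{k_j}(w_j)}{k_j}
\]
new blocks.

Layer $j$ of description $a$ consists of $n_j$ linear combinations of those blocks for which the place of $a$ lies in $(W_{j-1},W_j]$. We claim that the coefficients can be chosen so that every $k_j$-set $S$ recovers all its old and new blocks.

The old blocks are recovered by induction on $j$, since the leader belongs to some $k_{j-1}$-subset of $S$. The layer-$j$ equations available to $S$ involve only old and new blocks. After the old blocks are subtracted, there remain $k_jn_j$ equations in $k_jn_j$ unknowns. Assigning each new block to a distinct equation of its leader gives a perfect matching. The determinant is therefore a nonzero polynomial in the coefficients. There are finitely many such determinants, and their degrees do not depend on $h$. For large $h$, some choice of coefficients makes all of them nonzero.

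Decoder $S$ then recovers a fraction $1-p_{k_j}(w_j)\ge1-D_j$ of the blocks. As $h\to\infty$, the rate tends to $\sum_jn_j/B=R^*(\D)$. For general $n$ we ignore fewer than $B$ leftover letters. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:double}.

\section{Erasure and Hamming Multiple Description Coding}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:md}]
The zero-error code of Section IV-C gives the upper bound. Positions outside $Z(S)$ are erased or filled arbitrarily.

For the lower bound, take any MD code. Let $\Pi$ record, for every decoder and every position, whether the reproduction is correct. This is a function of $X^n$, and its normalized entropy satisfies
\[
\eta\le\frac1{\log|\X|}\sum_j\binom K{k_j}.
\]
Let $Z_\pi(S)$ be the set of positions that $\pi$ marks as correct for decoder $S$. On the event $\Pi=\pi$, the vector $X_{Z_\pi(S)}$ is a function of $\Gamma_S$. The distortion constraint says that $\E|Z_\Pi(S)|\ge n(1-D_j-\e)$. Apply Lemma~\ref{lm:conv}, multiply by $\log|\X|$, and let $\e\to0$.
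\end{IEEEproof}

\begin{remark}
We have not optimized $C$, but it cannot be replaced by zero. Take a binary source, levels $(1,2)$ and $\D=(0.9,0)$. By Corollary~\ref{cor:fountain}, $\RU(\D)\to0.505$ as $K\to\infty$. Now let $A$ reveal a source letter $X$ with probability $1/5$ when $X=0$ and be an erasure otherwise, and let $A'$ be a conditionally independent copy. Use an independent codebook for $A$ in each description, and bin the source in a second layer \cite{PPR2}. For every $K$ this achieves the rate
\[
I(X;A)+\tfrac12H(X\mid A,A')=\tfrac12\big(1+I(A;A')\big)<0.504\ \text{bits}.
\]
\end{remark}

\section{Conclusion}

We determined the minimum rate of unordered multilevel diversity coding for any number of descriptions and any number of sufficiently spaced levels. In this range, the gain from letting decoders recover different data is exactly the gain of repetition with binning. The result gives the leading term of the erasure and Hamming MD rate-distortion functions for large alphabets.

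It remains open whether \eqref{eq:R} holds for all choices of levels. Lemma~\ref{lm:cross} needs no spacing assumption. The restriction enters through Lemma~\ref{lm:union}, which needs room for a union of independent $k$-sets. It would also be of interest to know whether single crossing can sharpen the Gaussian bounds of \cite{MTD,TMD}.

\section*{Appendix A}

\begin{IEEEproof}[Proof of Lemma~\ref{lm:kk}]
We use the clique form of the Kruskal--Katona theorem \cite{Kr,Ka}. Among families of $k$-sets of a given cardinality, the initial segment of the colexicographic order maximizes, for each $s\ge k$, the number of $s$-sets all of whose $k$-subsets belong to the family.

Fix $i$, write $z=u_i$, and let $\mathcal F$ be the family of $k$-sets $S$ with $i\notin Z(S)$. Then $u_i(j)$ is the probability that all $k$-subsets of $U_j$ lie in $\mathcal F$. Choose $m'\in\{0,\dots,N\}$ and $y\in[0,1]$ such that
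\[
z=z_0+\delta y,\qquad z_0=p_k(m'+1),\quad z_1=p_k(m'),\quad\delta=z_1-z_0,
\]
and put $v=K-m'$. Since $U_j$ is uniform given its size, replacing $\mathcal F$ by the colexicographic segment cannot decrease $u_i(j)$. That segment consists of all $k$-subsets of $[v-1]$ and the sets $T\cup\{v\}$ with $T\in\mathcal T$, where $\mathcal T$ contains a fraction $y$ of the $(k-1)$-subsets of $[v-1]$.

With probability $z_0^j$, we have $U_j\subseteq[v-1]$. If instead $v\in U_j$ and all $k$-subsets of $U_j$ lie in the segment, then each of $S_1,\dots,S_j$ is of one of two kinds.
\begin{itemize}
\item It contains $v$ and lies in the segment. This has probability $\delta y$.
\item It lies in $[v-1]$ and all its $(k-1)$-subsets are in $\mathcal T$. This has probability at most $z_0y$, as one sees by deleting a random element.
\end{itemize}
At least one set is of the first kind. Hence
\begin{equation}\label{eq:kk}
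u_i(j)\le z_0^j+(z_1^j-z_0^j)y^j\le z^j,
\end{equation}
where the last step follows by expanding $(z_0+\delta y)^j$. By the definition of $\alpha_i$,
\[
\alpha_i=z^4+(1-z)\big[(z^2-u_i(2))+(z^3-u_i(3))\big].
\]
Thus $\alpha_i\ge z^4$. If $m'\ne m$, the lemma follows by convexity.

Let $m'=m$. The first inequality in \eqref{eq:kk} gives
\[
\alpha_i-z^4\ge\delta y(1-y)\,(1-z)z_0(2+3z_0+3z_1y),
\]
whereas
\[
\Lambda(z)-z^4=\delta^2y(1-y)\big(z^2+z_0^2+z_1^2+zz_0+zz_1+z_0z_1\big).
\]
It is enough to prove that
\[
(1-z)z_0(2+3z_0+3z_1y)\ge\delta\big(z^2+z_0^2+z_1^2+zz_0+zz_1+z_0z_1\big).
\]
The left side is concave in $y$ and the right side is convex, so we need only check $y=1$ and $y=0$. Put $d=v-k\ge1$, $s=z_0/z_1=d/v$ and $b=z_1$. The two conditions become
\begin{align}
(1-b)\,s\,(2+3b+3sb)&\ge(1-s)\,b^2(3+2s+s^2),\label{eq:y1}\\
(1-sb)\,s\,(2+3sb)&\ge(1-s)\,b^2(1+2s+3s^2).\label{eq:y0}
\end{align}
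Since $m\ge1$, we have $b\le\binom vk/\binom{v+1}k=(d+1)/(v+1)$. After division by $b^2$, both left sides decrease in $b$. We may therefore take $b=(d+1)/(v+1)$. Then $s\le b$ and
\[
\frac{s(1-b)}{(1-s)b}=\frac d{d+1}.
\]
Using $1-sb\ge(1-b)(1+b)$, we see that \eqref{eq:y1} and \eqref{eq:y0} follow from
\begin{align*}
2d+db(3+3s)&\ge(d+1)\,b\,(3+2s+s^2),\\
2d+db(2+3s+3sb)&\ge(d+1)\,b\,(1+2s+3s^2).
\end{align*}
As $s\le b\le1$, both are implied by $2d\ge b(3+2s+s^2)$. For $d\ge3$, the right side is at most $6$. For $d=2$, the assumption $k\ge2$ gives $b\le3/5$, so it is at most $18/5$. For $d=1$, we have $b\le1/2$ and $s\le1/3$, so it is at most $17/9$.
\end{IEEEproof}

\section*{Appendix B}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:broadcast}]
As $K\to\infty$, $p_{k_j}$ converges uniformly on bounded intervals to the continuous, strictly decreasing function $\bar p_j$. Hence $w_j\to\bar w_j$, and $KR^*(\D)$ tends to the stated limit. Section IV-C gives achievability.

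For the converse, let $k=k_j$ and $\ell=k_{j'}$ with $j<j'$. We repeat the proof of Proposition~\ref{prop} with $r=4$ and $\Lambda=\Lambda_4$. The cases $m=0$ and $p_\ell(m)=0$ are unchanged. In the remaining case, $Y$ may now exceed $t=\ell-k$.

We have $\E|U_4|=K(1-(1-k/K)^4)$. The events $\{a\notin U_4\}$ are negatively correlated, so the variance of $|U_4|$ is at most $K$. Since $e_{j'}<e_j^4$, Chebyshev's inequality gives $\tau=\Pr(Y>t)=O(1/K)$.

Define $\kappa$ and $V_c$ using $Y'=\min\{Y,t\}$ in place of $Y$. The numbers $\lambda_x$ with $x\le t$ are unchanged, \eqref{eq:V} still holds, and $\kappa\le t/\E Y'=O(1)$. Two estimates change.
\begin{itemize}
\item Since $P_x\ge-1/k$, Lemma~\ref{lm:union} gives $\sum_{x\le t}\lambda_xP_x\le u-\Lambda(u)+\tau K/k$.
\item The value $\E\phi_c(Y')$ differs from \eqref{eq:EY} by at most $\tau$.
\end{itemize}
We obtain \eqref{eq:prop} with an affine function whose values at $p_k(m)$ and $p_k(m+1)$ are within $O(1/K)$ of those of $\Psi_0$. The relevant $m$ stays bounded, so the distance between these two points stays bounded away from zero. Therefore
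\[
H_\ell\le\frac\ell k\,q+1-\Psi_0(u)+O(1/K)
\]
uniformly over codes. The proof of Lemma~\ref{lm:conv} now gives $\RU(\D)\ge R^*(\D)-O(1/K^2)$, and the result follows.
\end{IEEEproof}

\end{document}
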